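\documentclass{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\co}{\colon\thinspace}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Vanishing radii of cohomology classes]{The vanishing radius of every cohomology class on ball configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Conf_{n,r}(K)$ be the configuration space of $n$ labeled balls of radius $r$ in a convex body $K \subset \R^d$. For every cohomology class of the configuration space of $n$ points, we find the radius at which its restriction to $\Conf_{n,r}(K)$ vanishes, up to a factor depending only on $d$. In the unit ball, the class of a forest with component sizes $m_1 \geq m_2 \geq \cdots$ vanishes at a radius comparable to $1/\max_k k^{1/d}m_k$, and a combination of basis classes lasts about as long as its longest-lived term. This settles Alpert's two main conjectures about disks in a disk. The modified conjecture is true, and the strong conjecture, which predicts the radius $(\sum_k m_k^2)^{-1/2}$, is false.
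\end{abstract}
\maketitle

\section{Introduction}

Take a cohomology class of the configuration space of $n$ points in the unit disk, and inflate the points to disjoint disks of radius $r$. How large can $r$ be before the class becomes zero? This is the opening question of Alpert's paper~\cite{Alpert17}, and it is an instance of the parametric packing problems proposed by Gromov~\cite{Gromov17}. We answer it up to a constant factor, for every class, in every dimension $d \geq 2$, and in every convex container. Here we describe the answer informally for the unit disk. The precise statement is Theorem~\ref{main}.

A \term{wheel} of size $m$ is the $(m-1)$--parameter motion in which disk $2$ orbits disk $1$, disk $3$ independently orbits both of them, and so on. The homology of the configuration space of points is spanned by products of wheels. So the question is roughly this: for which $r$ can wheels of sizes $m_1 \geq m_2 \geq \cdots$ all turn at once in the unit disk? We count a stationary disk as a wheel of size $1$.

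A wheel of size $m$ fits in a round region of radius $mr$. Giving each wheel a region of its own works when $r$ is a small multiple of $(\sum_k m_k^2)^{-1/2}$. The strong conjecture of~\cite{Alpert17} says that nothing does better by more than a constant factor. The weaker modified conjecture says that all cohomology classes with a given list of sizes vanish at comparable radii. We show that the threshold for every such class is comparable to
\[\frac{1}{\max_k \sqrt{k}\, m_k}.\]
In other words, wheels of similar sizes compete for area, but wheels of very different sizes can use the same area at the same time. This proves the modified conjecture and disproves the strong one.

The topological study of these spaces builds on the Morse theory of Baryshnikov, Bubenik, and Kahle~\cite{BBK14}. The bounds in~\cite{Alpert17} place the threshold between constant multiples of $(\sum_k m_k^2)^{-1/2}$ and $\min(1/m_1, n^{-1/2})$, which can differ by a factor of $n^{1/4}$. We know of no published improvement of either bound. Ramsey~\cite{Ramsey23} treats four disks, and radii just above $\frac1n$. In an infinite strip the homology is known completely, by work of Alpert, Kahle, and MacPherson~\cite{AKM21} and of Alpert and Manin~\cite{AM24}; there area plays no role, and a product of wheels appears as soon as the largest wheel fits. For squares in a rectangle, Gonz\'alez, Kahle, and Wawrykow~\cite{GKW26} prove a homological stable range in terms of the amount of empty space.

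Our upper bound adapts Guth's method of bending lines onto a lattice skeleton~\cite{Guth07}. Most of the paper is about the lower bound, which has three steps. First, we turn a wheel while leaving almost all of its region to an incompressible fluid. Second, we replace the fluid by nearly rigid cubes, in which smaller wheels can turn. Third, since the smaller wheels now lie inside the orbits of the larger ones, we show that the unwanted linking can be ignored, by a triangularity argument.

Section~\ref{background} sets up notation and states the main theorem, and Section~\ref{conj} applies it to the two conjectures. Section~\ref{large} proves the upper bound. Section~\ref{nested} contains the triangularity argument, Section~\ref{cubes} turns fluid into cubes, and Section~\ref{one} constructs a single wheel. Section~\ref{all} combines these to prove the lower bound.

\section{Background information about balls}\label{background}

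Fix $d \geq 2$. All constants in the paper depend only on $d$. We write $f \lesssim g$ if $f \leq Cg$ for such a constant, and $f \sim g$ if $f \lesssim g \lesssim f$. Coefficients are in $\Z$.

Let $\Conf_n$ be the space of ordered $n$--tuples of distinct points of $\R^d$. Let $K \subset \R^d$ be a compact convex set with volume $V > 0$ and inradius $\rho$. The subspace $\Conf_{n,r}(K)$ consists of the tuples for which the open balls of radius $r$ around the points are disjoint and lie in $K$. Its inclusion into $\Conf_n$ is denoted $i_{n,r}$. The \term{vanishing radius} of a nonzero class $\omega \in H^*(\Conf_n)$ is
\[r_K(\omega) = \sup\{r > 0 : i_{n,r}^*\omega \neq 0\}.\]
The spaces are nested, so the restriction is nonzero below this radius and zero above it.

For labels $a \neq b$, let $\omega_{ab}$ be the pullback of the fundamental cohomology class of $S^{d-1}$ by the direction from $x_a$ to $x_b$. For a forest $G$ on $\{1, \ldots, n\}$, orient and order the edges in any way. The \term{angle map} $\alpha_G \co \Conf_n \rightarrow (S^{d-1})^{E(G)}$ records the directions of all the edges. It pulls the fundamental class back to the product $\omega_G$ of the classes $\omega_{ab}$ over the edges, which is well defined up to sign. A forest is \term{ordered} if each vertex has at most one neighbor with a smaller label.

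\begin{theorem}[\cite{Arnold69, Cohen76}]\label{basis}
The group $H^*(\Conf_n)$ is free abelian, and the classes $\omega_G$ of the ordered forests are a basis.
\end{theorem}

For a partition $\pi$ of $\{1, \ldots, n\}$, let $H^\pi$ be the span of the ordered forests whose components are the blocks of $\pi$. It has rank $\prod_{A \in \pi} (\abs{A}-1)!$. It contains $\omega_G$ for every forest $G$ with these components, ordered or not, as we see by applying Theorem~\ref{basis} to each block. We have $H^*(\Conf_n) = \bigoplus_\pi H^\pi$, and we write $\omega_\pi$ for the component of $\omega$ in $H^\pi$.

The \term{type} of $\pi$ is the list $m_1 \geq m_2 \geq \cdots$ of its block sizes, including blocks of size $1$. Define
\[R_K(\pi) = \min\left\{\frac{\rho}{m_1},\ \frac{V^{1/d}}{\max_k k^{1/d} m_k}\right\}.\]

\begin{theorem}\label{main}
For every $n$, every convex body $K \subset \R^d$, and every nonzero $\omega \in H^*(\Conf_n)$, we have
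\[r_K(\omega) \sim \max\{R_K(\pi) : \omega_\pi \neq 0\}.\]
\end{theorem}

Thus the whole kernel is determined up to a constant factor in the radius: there is a constant $C$ such that for all $n$, $r$, and $K$,
\[\bigoplus_{R_K(\pi) < r/C} H^\pi \ \subseteq\ \ker i_{n,r}^* \ \subseteq\ \bigoplus_{R_K(\pi) < Cr} H^\pi.\]

We split the theorem into two propositions. Write $\pi' \prec \pi$ if the two types are different and satisfy $m_1' + \cdots + m_k' \leq m_1 + \cdots + m_k$ for all $k$, where the lists are extended by zeros. This is a strict partial order, the \term{dominance order}.

\begin{proposition}\label{upper}
If $G$ is a forest with components $\pi$ and $i_{n,r}^*\omega_G \neq 0$, then $r \lesssim R_K(\pi)$.
\end{proposition}

\begin{proposition}\label{lower}
If $\omega_\pi \neq 0$ and $\omega_{\pi'} = 0$ for all $\pi' \prec \pi$, then $r_K(\omega) \gtrsim R_K(\pi)$.
\end{proposition}

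These are proved in Sections~\ref{large} and~\ref{all}, respectively.

\begin{proof}[Proof of Theorem~\ref{main}]
If $\omega$ has nonzero restriction, then so does some basis class that occurs in it. Proposition~\ref{upper} therefore gives the upper bound.

For the lower bound, suppose that $\pi' \prec \pi$ and put $W = \max_k k^{1/d}m_k$. Then $m_1' \leq m_1$, and
\[k m_k' \leq m_1 + \cdots + m_k \leq W \sum_{i \leq k} i^{-1/d} \leq 2Wk^{1 - 1/d}.\]
It follows that
\begin{equation}\label{monotone}
R_K(\pi') \geq \tfrac12 R_K(\pi) \quad \text{whenever } \pi' \prec \pi.
\end{equation}
Among the partitions with $\omega_\pi \neq 0$, choose $\pi_0$ to maximize $R_K$, and then choose a minimal one $\pi_1$ with $\pi_1 = \pi_0$ or $\pi_1 \prec \pi_0$. Proposition~\ref{lower} applies to $\pi_1$, and $R_K(\pi_1) \geq \frac12 R_K(\pi_0)$.
\end{proof}

Convexity is used only through John's theorem~\cite{John48}, which gives an ellipsoid in $K$ whose dilate by $d$ about its center contains $K$. Consequently $K$ contains one rectangular box and is contained in another, each with shortest side $\sim \rho$ and volume $\sim V$. We choose coordinates parallel to these boxes.

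\section{The modified conjecture and the strong conjecture}\label{conj}

In this section $K$ is the unit disk. Let $\underline{m}$ be a list $m_1 \geq \cdots \geq m_k \geq 2$, and let $n \geq \sum_i m_i$. Following~\cite[Section~3]{Alpert17}, let $H^{\underline{m}}$ be the sum of the $H^\pi$ for which the blocks of size at least $2$ have sizes $\underline{m}$. Let $r_{\min}(n, \underline{m})$ and $r_{\max}(n, \underline{m})$ be the infimum and supremum of $r_K(\omega)$ over the nonzero $\omega \in H^{\underline{m}}$. The modified conjecture states that $r_{\max}/r_{\min}$ is bounded by a universal constant. The strong conjecture states that $r_{\max} \lesssim (\sum_i m_i^2)^{-1/2}$ when $n = \sum_i m_i$.

\begin{theorem}\label{conjectures}
For all $n$ and $\underline{m}$ we have
\[r_{\min}(n, \underline{m}) \sim r_{\max}(n, \underline{m}) \sim \frac{1}{\max\{\sqrt{n},\ m_1,\ \sqrt{2}\,m_2,\ \ldots,\ \sqrt{k}\,m_k\}}.\]
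The modified conjecture is true, and the strong conjecture is false.
\end{theorem}

\begin{proof}
Every partition contributing to $H^{\underline{m}}$ has the same type, namely $\underline{m}$ followed by ones. Say this type has $\ell$ entries, and let $W = \max_{i \leq \ell} \sqrt{i}\,m_i$. By Theorem~\ref{main}, every nonzero class in $H^{\underline{m}}$ has vanishing radius $\sim 1/W$. The displayed denominator is at least $W$, since $\ell \leq n$. It is at most $\sqrt2\,W$, since $n \leq 2W\sqrt{\ell} \leq 2W^2$. This proves the formula, and with it the modified conjecture.

Now take $m_i = \lfloor 3\sqrt{k/i} \rfloor$ for $1 \leq i \leq k$, and $n = \sum_i m_i$. Then $n \sim k$ and $\max_i \sqrt{i}\,m_i \sim \sqrt{k}$, so $r_{\min} \sim k^{-1/2}$. But $\sum_i m_i^2 \sim k \log k$ for $k \geq 2$.
\end{proof}

In this example the disks cover a fixed fraction of the unit disk, and every class in $H^{\underline{m}}$ is still nonzero. Separate regions for the wheels would have total area of order $\log n$.

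\section{Vanishing at large radii}\label{large}

The bound $r_{\max} \leq 1/m_1$ in~\cite{Alpert17} comes from forcing a component of the forest to lie on a line. We can equally well force all the components to lie on bent lines.

\begin{lemma}\label{aligned}
Suppose that $i_{n,r}^*\omega_G \neq 0$. Let $v$ be a unit vector, and let $\Psi$ be a homeomorphism of $\R^d$ isotopic to the identity. Then there is a configuration in $\Conf_{n,r}(K)$ in which each component of $G$ lies on a curve $\Psi(\ell)$, where $\ell$ is a line parallel to $v$.
\end{lemma}

\begin{proof}
If $G$ has no edges, the claim is only that the space is nonempty. Otherwise, apply $\Psi^{-1}$ to every point of a configuration and then apply $\alpha_G$. This map is homotopic to $\alpha_G$, so on $\Conf_{n,r}(K)$ it pulls the fundamental class back to a nonzero class. It is therefore surjective. Any preimage of $(v, \ldots, v)$ has the required form.
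\end{proof}

For $t \geq 1$, let $Z_t$ be the set of points with at least $d-1$ coordinates within $\frac14$ of $t\Z$. It is a thin neighborhood of the $1$--skeleton of a cubical lattice. The next lemma is a version of the bending construction of~\cite[Section~2]{Guth07}.

\begin{lemma}\label{bend}
Given a box $B$ and $t \geq 1$, we can choose $v$ and $\Psi$ as above so that, for every line $\ell$ parallel to $v$, the set $(\Psi(\ell) \cap B) \setminus Z_t$ contains at most $d^3t$ points at mutual distances at least $1$.
\end{lemma}

\begin{proof}
Choose $v$ with nonzero coordinates whose pairwise ratios are irrational. For small $\delta > 0$, let $\psi$ be the increasing homeomorphism of $\R$ that commutes with translation by $t$ and maps
\[[0, \tfrac t2 - \delta],\quad [\tfrac t2 - \delta, \tfrac t2 + \delta],\quad [\tfrac t2 + \delta, t]\]
linearly onto $[0, \frac14]$, $[\frac14, t - \frac14]$, and $[t - \frac14, t]$. Let $\Psi$ apply $\psi$ to each coordinate. Linear interpolation is an isotopy from $\Psi$ to the identity, and $\Psi^{-1}(B)$ lies in a bounded set independent of $\delta$.

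If $\Psi(x) \in B \setminus Z_t$, then two coordinates $x_i$ and $x_j$ are within $\delta$ of points $a$ and $b$ of $t(\Z + \frac12)$. Only finitely many pairs $(a,b)$ can occur, and they give distinct values of $v_ja - v_ib$. The function $v_jx_i - v_ix_j$ is constant on $\ell$. So if $\delta$ is small, then for each line $\ell$ and each $i < j$ at most one pair $(a, b)$ occurs.

The part of $\ell$ with $\abs{x_i - a} \leq \delta$ is a segment of length $2\delta/\abs{v_i}$, which we may assume is at most $t$. Along its image under $\Psi$, each coordinate is monotone and changes by at most $t$. The image has length at most $dt$, so it contains at most $2dt$ points at mutual distances at least $1$. Summing over the $\binom d2$ pairs $i < j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Rescale so that $r = \frac12$. We must show that $m_1 \lesssim \rho$ and that $km_k^d \lesssim V$ for all $k$. Let $B \supseteq K$ be a box with sides $L_1 \leq \cdots \leq L_d$, where $L_1 \sim \rho$ and $\prod_i L_i \sim V$. Lemma~\ref{aligned}, with $\Psi$ the identity and $v$ parallel to the shortest side, gives $m_1 \leq L_1$.

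Fix $k$ and let $t = m_k/(2d^3)$. If $t < 1$, then $km_k^d \lesssim n \lesssim V$, because the balls fit in $K$. Otherwise $1 \leq t \leq L_1$. Lemmas~\ref{aligned} and~\ref{bend} give a configuration in which each of the $k$ largest components has at least $m_k/2$ points in $Z_t$.

The set $Z_t$ is a union of square tubes of width $\frac12$. At most $\prod_{j \neq i}(L_j/t + 2)$ of the tubes in direction $i$ meet $B$, and each contains $\lesssim L_i$ points of the configuration. So $Z_t$ contains $\lesssim V/t^{d-1}$ points in all. This gives $km_k \lesssim V/m_k^{d-1}$.
\end{proof}

\section{Wheels inside wheels}\label{nested}

In this section the points have no size. We find out which cohomology classes are detected by wheels that lie inside the orbits of other wheels.

Let $S$ be the boundary of $[-1,1]^d$. A \term{track} is an embedding $S \rightarrow \R^d$ that extends to an embedding of $[-1,1]^d$. It \term{encloses} the image of the open cube, which is the bounded component of its complement. An \term{arrangement} assigns a point to each of certain labels, called \term{roots}, and a track $\Gamma_a$ to each label $a$ in the set $N$ of remaining labels. All these points and tracks must be disjoint. Running every $a \in N$ over its track gives a cycle
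\[z \co S^N \rightarrow \Conf_n.\]
We say that $a$ encloses $b$ if $\Gamma_a$ encloses the point or track of $b$. By the Jordan--Brouwer theorem, this relation is a strict partial order, and two labels that enclose the same root are comparable.

The following lemma is a form of the standard pairing between graphs and orbital systems; see~\cite{Sinha13} and~\cite[Section~7]{Alpert17}. Classes of the wrong degree are understood to pair to zero.

\begin{lemma}\label{pairing}
The pairing $\langle \omega_G, z \rangle$ is $\pm 1$ if each component of the forest $G$ contains exactly one root and each $a \in N$ encloses the next vertex on its path to that root. Otherwise the pairing is $0$.
\end{lemma}

\begin{proof}
Let $e_a \in H^{d-1}(S^N)$ be the generator coming from the factor $a$. A track has winding number $\pm1$ around the points it encloses and $0$ around the other points of its complement. Restricting to each factor, we find that $z^*\omega_{ab}$ is $\pm e_a$ if $a$ encloses $b$, is $\pm e_b$ if $b$ encloses $a$, and is $0$ otherwise.

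So the pairing is nonzero, and then equal to $\pm1$, exactly when each edge has an endpoint that encloses the other and each $a \in N$ is the enclosing endpoint of exactly one edge. Direct each edge away from its enclosing endpoint. A tree in which all out-degrees are at most $1$ has exactly one vertex of out-degree $0$, and all its edges point toward that vertex. This gives the stated condition.
\end{proof}

An \term{ordering} $\sigma$ of a partition $\pi$ is a linear order on each block, beginning with the least label of that block. The \term{height} $h(a)$ is the position of $a$ in its block. An arrangement is \term{adapted} to $\sigma$ if its roots are the labels of height $1$ and the following hold.
\begin{itemize}
\item[(A)] If $a$ and $b$ are in the same block, then $a$ encloses $b$ exactly when $h(a) > h(b)$.
\item[(B)] If $a$ encloses a label $b$ of another block, then $h(a) \geq h(b) + 2$.
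\end{itemize}

\begin{lemma}\label{triangular}
For each ordering $\sigma$ of $\pi$, let $z_\sigma$ be the cycle of an arrangement adapted to $\sigma$. Then $z_\sigma$ pairs to zero with $H^{\pi'}$ unless $\pi' = \pi$ or $\pi' \prec \pi$. Moreover, the cycles $z_\sigma$ form a basis of the dual of $H^\pi$.
\end{lemma}

\begin{proof}
Suppose that $\langle \omega_G, z_\sigma \rangle \neq 0$, and let $\pi'$ be the partition into components of $G$. By Lemma~\ref{pairing}, each block of $\pi'$ consists of a root and some labels enclosing it. The block is thus a chain under enclosure, and by (A) and (B) its heights are distinct.

We now count as in the dominance lemma for Young tableaux. Let $n_h$ be the number of labels of height $h$, which is the number of $i$ with $m_i \geq h$. Any $k$ blocks of $\pi'$ contain at most
\[\sum_h \min(k, n_h) = m_1 + \cdots + m_k\]
labels. So either $\pi' \prec \pi$ or the two types are equal.

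Suppose the types are equal. The heights in a block of $\pi'$ of size $m$ sum to at least $1 + \cdots + m$, and the sum of all heights is $\sum_i (1 + \cdots + m_i)$. So the heights in each block of $\pi'$ are exactly $1, \ldots, m$. By (B), two labels of such a chain with consecutive heights are in the same block of $\pi$. Hence $\pi'$ refines $\pi$, and so $\pi' = \pi$.

For an ordering $\tau$, let $G_\tau$ join each block into a path in the order $\tau$. Lemma~\ref{pairing} and (A) show that $\langle \omega_{G_\tau}, z_\sigma\rangle$ is $\pm1$ if $\tau = \sigma$ and is $0$ otherwise. The number of orderings equals the rank of $H^\pi$. Pairing with the $z_\sigma$ is therefore a surjection between free abelian groups of the same rank, so it is an isomorphism.
\end{proof}

\section{Cutting moving cubes}\label{cubes}

We will nest wheels to an unbounded depth, so we cannot afford to lose a fixed fraction of the volume at each level, or to let distortion accumulate. In this section we show that a moving region of constant volume can be filled almost completely by moving cubes of bounded distortion. The method is repeated lamination by shears, as in volume-preserving convex integration~\cite{MS99, CT05}. Our pieces may slide along each other, which makes the construction easier, but they must depend continuously on parameters.

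Let $P$ be a compact space of parameters. No constant will depend on $P$. A \term{moving cube} of side $s$ is a family of $C^2$ embeddings $\phi_p \co Q \rightarrow \R^d$, for $p \in P$, of one closed cube $Q$ of side $s$. We require that $\abs{\det D\phi_p} = 1$ and that $\phi_p$ be continuous in $p$ in the $C^2$ topology. The moving cube has \term{distortion} at most $\Lambda$ if, for all $p$,
\[\norm{D\phi_p} \leq \Lambda \quad\text{and}\quad s\norm{D^2\phi_p} \leq \Lambda\]
everywhere, in the operator norms. In that case $\norm{(D\phi_p)^{-1}} \leq \Lambda^{d-1}$. It is \term{tame} if its distortion is at most $2$.

Restricting to a subcube does not increase distortion, and rescaling domain and target by the same factor does not change it. If $\psi$ is a moving cube with image in $Q$ and distortion at most $\Lambda'$, then its side is at most $s$, and by the chain rule $\phi_p \circ \psi_p$ has distortion at most $2\Lambda(\Lambda')^2$.

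Moving cubes are \term{disjoint} if their images have disjoint interiors for every $p$; containment is also meant for every $p$. To \term{cut} a moving cube is to find finitely many disjoint moving cubes inside it with the same total volume. Throughout this section $\Lambda \geq 2$, so constant factors can be absorbed into powers of $\Lambda$.

\begin{lemma}\label{graphs}
Let $F \subset \R^{d-1}$ be a box with sides between $1/\Lambda$ and $\Lambda$. Let $f_p$ and $g_p$ be continuous families in $C^2(F)$ of norm at most $\Lambda$. Suppose that $g_p \geq 1/\Lambda$ and that $\int_F g_p$ is independent of $p$. Then
\[\{(u, y) : u \in F,\ f_p(u) \leq y \leq f_p(u) + g_p(u)\}\]
is the image of a moving cube of side at least $\Lambda^{-C}$ and distortion at most $\Lambda^C$.
\end{lemma}

\begin{proof}
We use Knothe's triangular map~\cite{Knothe57}. Translate $F$ so that it is a product of intervals starting at $0$. Let $g^{(i)}(u_1, \ldots, u_i)$ be the integral of $g_p$ over the remaining coordinates of $F$. Thus $g^{(d-1)} = g_p$, and $g^{(0)}$ is the volume $w$ of the region. Set
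\[X_i = \frac{\int_0^{u_i} g^{(i)}(u_1, \ldots, u_{i-1}, \xi)\, d\xi}{g^{(i-1)}(u_1, \ldots, u_{i-1})} \quad (i < d), \qquad X_d = \frac{y - f_p(u)}{g_p(u)}.\]
The map $X$ is a $C^2$ diffeomorphism from the region onto $[0,1]^d$. Its derivative is triangular, and the diagonal entries have product $1/w$. So $w^{1/d}X$ is a volume-preserving map onto a cube independent of $p$. The denominators and $w$ are at least $\Lambda^{-d}$, so the first two derivatives of this map are bounded by a power of $\Lambda$. Since its Jacobian is $1$, the same holds for its inverse, which is the required moving cube.
\end{proof}

A \term{shear} with coefficient $\lambda$ is a linear map $x \mapsto x + \lambda x_j e_i$ with $i \neq j$, where $e_i$ is a coordinate vector.

\begin{lemma}\label{shear}
Let $E_p$ be a shear with fixed indices and a continuous coefficient $\lambda_p$, where $\abs{\lambda_p} \leq \Lambda$. The stationary unit cube can be cut into moving cubes of side at least $\Lambda^{-C}$ and distortion at most $\Lambda^C$, such that all of them except a collection of total volume at most $\Lambda^{-2}$ are affine maps with linear part $E_p$.
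\end{lemma}

\begin{proof}
Put $\ell = \lceil \Lambda \rceil$, $w = 1/(2\ell^3)$, and $a = \ell w$. Divide $[0,1]^d$ into slabs $\abs{x_j - b} \leq w/2$. In each slab, the part
\[a \leq x_i - \lambda_p(x_j - b) \leq 1 - a\]
is the image of a fixed box under $x \mapsto x + \lambda_p(x_j - b)e_i$. That box is a union of cubes of side $w$, and these give the affine pieces.

Two ends of the slab remain. Their thicknesses in direction $i$ are $a \pm \lambda_p(x_j - b)$. These are at least $a/2$ and have average $a$ for every $p$. So Lemma~\ref{graphs} applies to each end, with a power of $\Lambda$ in place of $\Lambda$. The ends of all the slabs have total volume $2a \leq \Lambda^{-2}$.
\end{proof}

\begin{lemma}\label{step}
There is a constant $C_0 \geq 2$ with the following property. A moving cube of side $s$ and distortion at most $\Lambda$ can be cut into moving cubes of side at least $s\Lambda^{-C_0}$ and distortion at most $\Lambda^{C_0}$, such that those that are not tame have total volume at most $s^d/\Lambda$.
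\end{lemma}

\begin{proof}
Rescale so that $s = 1$, and divide the domain into subcubes of side $\varepsilon = 1/\lceil \sqrt{d}\,\Lambda^{2d} \rceil$. Fix one subcube, and let $A_p$ be the value of $D\phi_p$ at its center. The Gram--Schmidt process gives a continuous family of upper triangular matrices $Y_p$, with positive diagonal and determinant $1$, such that $A_pY_p$ is orthogonal. We have $\norm{Y_p} \leq \Lambda^{d-1}$ and $\norm{Y_p^{-1}} \leq \Lambda$.

We factor $Y_p$ into shears. It is a diagonal matrix times a unipotent one. The unipotent factor is a product of $\binom d2$ shears whose coefficients are its entries. The diagonal factor is a product of $d-1$ matrices $\diag(\lambda, \lambda^{-1})$ acting in coordinate planes, and
\[\begin{pmatrix} \lambda & 0 \\ 0 & \lambda^{-1} \end{pmatrix} =
\begin{pmatrix} 1 & \lambda^2 - \lambda \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ \lambda^{-1} & 1 \end{pmatrix}
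\begin{pmatrix} 1 & 1 - \lambda \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix}.\]
Thus $Y_p = E_{1,p} \cdots E_{\nu,p}$, where $\nu$ and the indices of the shears depend only on $d$. The coefficients are continuous and bounded by $\Lambda' = \Lambda^{C_1}$. We take $C_1$ large enough that $\nu(\Lambda')^{-2} \leq 1/\Lambda$.

Cut the subcube using Lemma~\ref{shear} for $E_{1,p}$. Cut the domain of each affine piece using the lemma for $E_{2,p}$, and continue through $E_{\nu,p}$. Composing with $\phi_p$, we obtain pieces $\phi_p \circ \psi_p$, where each $\psi_p$ is a composite of at most $\nu$ maps from Lemma~\ref{shear}. Their sides and distortions satisfy the required bounds.

Apart from a fraction $1/\Lambda$ of the volume, $\psi_p$ is affine with linear part $Y_p$. For such a piece,
\[\norm{D(\phi_p \circ \psi_p) - A_pY_p} \leq \sqrt d\,\varepsilon\Lambda^{d} \leq 1, \qquad \varepsilon\norm{D^2(\phi_p \circ \psi_p)} \leq \varepsilon\Lambda^{2d-1} \leq 1.\]
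Since $A_pY_p$ is orthogonal and the side is at most $\varepsilon$, the piece is tame.
\end{proof}

A \term{pack} is a finite collection $\mathcal{F}$ of disjoint tame moving cubes whose sides belong to $\{1, 2, 4, \ldots\}$. For $t$ in this same set, let $\vol_t(\mathcal{F})$ be the total volume of the members of side at least $t$.

\begin{proposition}\label{fluid}
There is a constant $\gamma \in (0,1)$ such that every moving cube of side $s$ and distortion at most $\Lambda$ contains a pack $\mathcal{F}$ with
\[s^d - \vol_t(\mathcal{F}) \leq (d+1)\Lambda\,(t/s)^\gamma s^d \quad\text{for all } t \in \{1, 2, 4, \ldots\}.\]
\end{proposition}

\begin{proof}
Put $\Lambda_k = \Lambda^{C_0^k}$. In round $0$, apply Lemma~\ref{step} to the given cube. In round $k \geq 1$, apply it with the bound $\Lambda_k$ to each remaining piece that is not tame. After round $k$, the pieces that are not tame have total volume at most $s^d/\Lambda_k$. All the pieces made so far have side at least $s/(\Lambda_1 \cdots \Lambda_{k+1}) \geq s/\Lambda_{k+1}^2$.

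For each tame piece from each round, translate its domain to $[0,s']^d$, and restrict it to the maximal dyadic cubes of side at least $1$ in that domain. These restrictions form a pack $\mathcal{F}$; it is finite because its total volume is at most $s^d$. The dyadic cubes of side at least $t$ miss at most a fraction $dt/s'$ of $[0,s']^d$. Writing $\tau = t/s$, we obtain for every $k \geq 0$ that
\[1 - s^{-d}\vol_t(\mathcal{F}) \leq \Lambda_k^{-1} + d\tau\Lambda_{k+1}^2.\]

Let $\gamma = 1/(3C_0^2)$. If $\tau > \Lambda_1^{-3}$, then $\Lambda\tau^\gamma \geq 1$ and there is nothing to prove. Otherwise, take the greatest $k$ with $\Lambda_{k+1}^3 \leq 1/\tau$. Then $\Lambda_{k+2}^3 > 1/\tau$, which says that $\Lambda_k^{-1} < \tau^\gamma$. Also $\tau\Lambda_{k+1}^2 \leq \tau^{1/3} \leq \tau^\gamma$.
\end{proof}

\section{Turning one wheel in a moving cube}\label{one}

Next we put a wheel of size $s$ into a tame moving cube of side $s$, and recover nearly all of the volume as a pack. Each track gets a channel that is very thin except near its own ball. We group the channels in a binary hierarchy, and between the groups we leave gaps whose shapes change but whose volumes do not. The groups widen gently enough that all channels have bounded slope.

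The position of the ball on track $h$ will be a point $p_h \in S$. We allow $p_h$ to range over the solid cube as well, which will let us identify the homotopy class of the resulting cycle.

\begin{proposition}\label{host}
There are constants $c, \beta \in (0,1)$ with the following property. Let $\phi$ be a tame moving cube of side $s \in \{1, 2, 4, \ldots\}$, and let $p \mapsto p_h \in [-1,1]^d$ be continuous functions on $P$, for $2 \leq h \leq s$. Then inside $\phi$ there are a pack $\mathcal{F}$, open sets $U_{h,p}$ for $1 \leq h \leq s$, a point $x_p$, and tracks $\Gamma_{h,p}$ for $2 \leq h \leq s$. The point and tracks are continuous in $p$, and the following hold for every $p$.
\begin{enumerate}
\item The sets $U_{h,p}$ and the interiors of the members of $\mathcal{F}$ are pairwise disjoint.
\item The set $U_{1,p}$ contains the ball of radius $c$ around $x_p$. For $h \geq 2$, the set $U_{h,p}$ contains the track $\Gamma_{h,p}$. If $p_h \in S$, it also contains the ball of radius $c$ around $\Gamma_{h,p}(p_h)$.
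\item The region enclosed by $\Gamma_{h,p}$ lies in the image of $\phi_p$. It contains $x_p$, it contains $\Gamma_{h',p}$ exactly when $h' < h$, and every member of $\mathcal{F}$ that it meets has side at most $h-2$.
\item We have $s^d - \vol_t(\mathcal{F}) \lesssim (t/s)^\beta s^d$ for all $t \in \{1, 2, 4, \ldots\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Center the domain of $\phi$ at the origin. It is the union of the central unit cube and the shells $M\Sigma$ for $M = 1, 2, 4, \ldots, s/2$, where $\Sigma = \{\frac12 \leq \abs{x}_\infty \leq 1\}$. Let $x_p = \phi_p(0)$, and let $U_{1,p}$ be the image of the open central cube. The shell $M\Sigma$ will carry the tracks with $M < h \leq 2M$.

Fix $M = 2^q$. With $y_0 = (1 - 2^{-d})/d$, define
\[\Theta \co S \times [0, y_0] \rightarrow \Sigma, \qquad \Theta(u,y) = (2^{-d} + d\,y)^{1/d}\,u.\]
This map is a bi-Lipschitz homeomorphism. For each face $F$ of $S$, it is smooth and volume-preserving on $F \times [0,y_0]$. We carry out the construction in $S \times [0,y_0]$ and transfer it by $\phi_p \circ (M\Theta)$.

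\smallskip
\emph{Thicknesses.} By repeated halving, divide $\{M+1, \ldots, 2M\}$ into $2^j$ intervals of \term{level} $j$, for each $0 \leq j \leq q$. Let $I_0$ be the interval of level $0$. Fix a smooth radial function $\chi \co \R^d \rightarrow [0,1]$ that is nonincreasing in the radius, equals $1$ at the origin, and vanishes outside the unit ball. For an interval $I$ of level $j$, set
\[\mu_I(u) = \frac1M \sum_{h \in I} \chi\bigl(2^{j/2}(u - p_h)\bigr).\]
Since $\abs{I}/M = 2^{-j}$ and $d \geq 2$, we have for every face $F$
\[0 \leq \mu_I \leq 2^{-j}, \quad \norm{D\mu_I} \lesssim 2^{-j/2}, \quad \norm{D^2\mu_I} \lesssim 1, \quad \int_F \mu_I \leq \frac{\kappa}{4}\, 2^{-3j/2},\]
where $\kappa$ is a constant. If $I'$ and $I''$ are the lower and upper halves of $I$, then $\mu_I \geq \mu_{I'} + \mu_{I''}$.

For each face $F$, fix a smooth compactly supported function $b_F \geq 0$ on $\R^d$ that vanishes on the other faces and has $\int_F b_F = 1$. Define
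\[T_I = \eta\left(\mu_I + 2^{-3j/2} + \sum_F \Bigl(\kappa\, 2^{-3j/2} - \int_F \mu_I\Bigr) b_F\right),\]
where the constant $\eta > 0$ is small enough that $T_{I_0} \leq y_0/2$. These functions are positive, and they satisfy
\begin{gather}
T_I \geq \eta\mu_I, \qquad \norm{DT_I} \lesssim 2^{-j/2}, \qquad \norm{D^2T_I} \lesssim 1, \label{slope}\\
\int_F T_I = \eta\,(2^{d-1} + \kappa)\,2^{-3j/2}, \label{volume}\\
T_I - T_{I'} - T_{I''} \geq \tfrac14\eta\, 2^{-3j/2}. \label{gap}
\end{gather}
To check \eqref{gap}, note that $2^{-3j/2} - 2 \cdot 2^{-3(j+1)/2} > \frac14 2^{-3j/2}$. This gives the lower bound from the constant terms, and it shows that the coefficient of each $b_F$ in the difference is nonnegative.

\smallskip
\emph{Layers and gaps.} Define functions $f_I$ recursively by
\[f_{I_0} = 0, \qquad f_{I'} = f_I, \qquad f_{I''} = f_I + T_{I'}.\]
The \term{layer} of $I$ is the region $f_I(u) \leq y \leq f_I(u) + T_I(u)$. If $I$ has level $j < q$, its layer consists of the layer of $I'$, then the layer of $I''$, and then a \term{gap} of thickness $T_I - T_{I'} - T_{I''}$. There is also a top gap, between the layer of $I_0$ and $y = y_0$.

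Each $f_I$ is a sum of functions $T_{I^*}$ of distinct levels at most $j$. By \eqref{slope},
\begin{equation}\label{floor}
\norm{Df_I} \lesssim 1, \qquad \norm{D^2f_I} \lesssim j + 1.
\end{equation}

\smallskip
\emph{Tracks.} For a one-element interval $\{h\}$, let $U_{h,p}$ be the image of the interior of its layer, and let
\[\Gamma_{h,p}(u) = \phi_p\Bigl(M\Theta\bigl(u,\ f_{\{h\}}(u) + \tfrac12 T_{\{h\}}(u)\bigr)\Bigr).\]
In the domain of $\phi$ these are radial graphs, nested in order of $h$, so they are tracks.

If $p_h \in S$, then $T_{\{h\}}(p_h) \geq \eta/M$. By \eqref{slope} and \eqref{floor}, the midpoint of the layer over $p_h$ is at distance $\gtrsim 1/M$ from the two boundary graphs of the layer. After applying $M\Theta$, the open layer therefore contains a ball of radius $\gtrsim 1$ around that point. Since $\norm{(D\phi_p)^{-1}} \leq 2^{d-1}$, the image under $\phi_p$ of a ball of radius $a$ contains the ball of radius $2^{1-d}a$ around the image of the center. This proves (2), including the claim about $U_{1,p}$.

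\smallskip
\emph{Filling the gaps.} Consider the part of a gap that lies over one face. Let $j$ be the level of its interval, with $j = 0$ for the top gap. Its volume is independent of $p$ by \eqref{volume}. By \eqref{slope}, \eqref{gap}, and \eqref{floor}, Lemma~\ref{graphs} applies to it with $\Lambda \lesssim 4^j$. Composing with $M\Theta$ and $\phi_p$, we get a moving cube of side at least $M2^{-C(j+1)}$ and distortion at most $2^{C(j+1)}$, for a constant $C \geq 1$. Fill each of these moving cubes using Proposition~\ref{fluid}, and let $\mathcal{F}_M$ be the union of the resulting packs.

For any $0 \leq j \leq q$, the top gap and the gaps of levels less than $j$ cover everything except the $2^j$ layers of level $j$. By \eqref{volume}, those layers occupy a fraction $\lesssim 2^{-j/2}$ of the shell. Hence
\[\vol(M\Sigma) - \vol_t(\mathcal{F}_M) \lesssim M^d\bigl(2^{-j/2} + 2^{2Cj}(t/M)^\gamma\bigr).\]
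For $1 \leq t \leq M$, take $j = \lfloor \frac{\gamma}{4C}\log_2(M/t) \rfloor$, which lies between $0$ and $q$. With $\beta = \gamma/(8C)$, we obtain
\begin{equation}\label{shell}
\vol(M\Sigma) - \vol_t(\mathcal{F}_M) \lesssim M^d(t/M)^\beta.
\end{equation}
For $t \geq M$, this estimate holds even for the empty pack. So we may subdivide the members of $\mathcal{F}_M$ dyadically until their sides are at most $M/2$, or discard them if $M = 1$, and \eqref{shell} remains true for all $t$.

Let $\mathcal{F}$ be the union of the $\mathcal{F}_M$. Property (1) is immediate from the construction. A track with $M < h \leq 2M$ encloses only parts of $M\Sigma$, smaller shells, and the central cube. If any members of $\mathcal{F}$ lie there, then $M \geq 2$ and their sides are at most $M/2 \leq h - 2$. This completes (3). Finally, summing \eqref{shell} and adding the central cube gives
\[s^d - \vol_t(\mathcal{F}) \lesssim 1 + \sum_{M < s} M^{d - \beta}t^\beta \lesssim s^{d-\beta}t^\beta,\]
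which is (4).
\end{proof}

\section{Turning all the wheels at once}\label{all}

We now insert the wheels from largest to smallest. By property (4) of Proposition~\ref{host}, a wheel takes very little volume away from wheels much smaller than itself. The losses at any one scale form a geometric series.

\begin{proposition}\label{cycles}
There is a constant $c_1 > 0$ such that the following holds whenever $r \leq c_1R_K(\pi)$. For every ordering $\sigma$ of $\pi$, the cycle of some arrangement adapted to $\sigma$ is homotopic in $\Conf_n$ to a map into $\Conf_{n,r}(K)$.
\end{proposition}

\begin{proof}
Rescale $K$ so that $R_K(\pi) = L$, where $L$ is a large constant to be chosen. It suffices to treat $r = c$, the constant from Proposition~\ref{host}; we then take $c_1 = c/L$.

Say that a block $A$ has \term{scale} $J$ if $2^{J-1} < \abs{A} \leq 2^J$. Let $k_J$ be the number of blocks of scale $J$, and let $J_0$ be the greatest scale. If $k_J > 0$, then $m_{k_J} > 2^{J-1}$. So the definition of $R_K(\pi)$ gives
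\begin{equation}\label{counts}
k_J2^{Jd} \leq (2/L)^dV \quad \text{for all } J, \qquad 2^{J_0} \leq 2\rho/L.
\end{equation}
Recall that $K$ contains a box of shortest side $\sim \rho$ and volume $\sim V$. If $L$ is large, then $K$ contains a pack $\mathcal{G}$ of stationary cubes of side $2^{J_0}$ with total volume $V_0 \gtrsim V$.

Let $N$ be the set of labels of height at least $2$, and take the parameter space to be $P = ([-1,1]^d)^N$. For $J = J_0, J_0 - 1, \ldots, 0$, we update $\mathcal{G}$ as follows. First subdivide every member of side greater than $2^J$ into cubes of side $2^J$. Then assign a different member of side $2^J$ to each block $A$ of scale $J$. Apply Proposition~\ref{host} to that member. For $h \leq \abs{A}$, take $p_h$ to be the coordinate of $P$ belonging to the label of height $h$ in $A$; for $h > \abs{A}$, take $p_h = 0$. Give the label of height $h$ the open set with index $h$ and the corresponding point or track. Finally, replace the member by the pack $\mathcal{F}$ inside it.

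We must check that enough members are available at stage $J$. The subdivisions made up to then have not changed $\vol_{2^J}(\mathcal{G})$. By (4), each earlier block of scale $i > J$ has decreased it by $\lesssim 2^{id}2^{-\beta(i-J)}$. So by \eqref{counts}, the members of side $2^J$ have total volume at least
\[V_0 - C\sum_{i > J} k_i2^{id}2^{-\beta(i-J)} \geq V_0 - C'L^{-d}V.\]
For a sufficiently large constant $L$, this is at least $(2/L)^dV \geq k_J2^{Jd}$, as needed.

At every step, the open sets already assigned and the interiors of the members of $\mathcal{G}$ are pairwise disjoint subsets of $K$, by (1). So for each $p \in P$ we obtain an arrangement, with root points $x_{b,p}$ and tracks $\Gamma_{a,p}$ depending continuously on $p$.

This arrangement is adapted to $\sigma$. Condition (A) follows from (3). For (B), suppose that $a \in A$ encloses a label $b$ of another block. The open set of $b$ then meets the interior of the moving cube assigned to $A$. By disjointness, the block of $b$ must have been placed later, inside a member of the pack belonging to $A$. The height $h(b)$ is at most the side of that member, which is at most $h(a) - 2$ by (3).

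For $p \in S^N \subseteq P$ and $0 \leq \tau \leq 1$, define a configuration $z_\tau(p)$ by placing each root $b$ at $x_{b,\tau p}$ and each $a \in N$ at $\Gamma_{a,\tau p}(p_a)$. These points are distinct, so $z_\tau$ is a homotopy in $\Conf_n$. The map $z_0$ is the cycle of the adapted arrangement with parameter $0$. By (2), each point of $z_1(p)$ is the center of a ball of radius $c$ inside its own open set. Thus $z_1$ maps into $\Conf_{n,c}(K)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $r = c_1R_K(\pi)$, and take the cycles $z_\sigma$ from Proposition~\ref{cycles}. Since $\omega_{\pi'} = 0$ for all $\pi' \prec \pi$, Lemma~\ref{triangular} gives $\langle \omega, z_\sigma \rangle = \langle \omega_\pi, z_\sigma \rangle$. The same lemma shows that this is nonzero for some $\sigma$. That cycle is homotopic into $\Conf_{n,r}(K)$, so $i_{n,r}^*\omega \neq 0$.
\end{proof}

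This completes the proof of Theorem~\ref{main}. Our cycles involve linking between different wheels, but in homology the linking can be removed. Let $H_\pi \subseteq H_*(\Conf_n)$ be the summand that pairs to zero with $H^{\pi'}$ for all $\pi' \neq \pi$. By Lemmas~\ref{pairing} and~\ref{triangular}, it is spanned by the products of wheels on the blocks of $\pi$, turning in separate regions.

\begin{theorem}\label{homology}
If $r \leq \frac12c_1R_K(\pi)$, then $H_\pi$ lies in the image of $H_*(\Conf_{n,r}(K))$.
\end{theorem}

\begin{proof}
By \eqref{monotone}, Proposition~\ref{cycles} applies at radius $r$ to $\pi$ and to every $\pi' \prec \pi$. For each of these partitions, Lemma~\ref{triangular} shows that its cycles project to a basis of its own summand, and that their other components belong to lower partitions. Induction on the dominance order finishes the proof.
\end{proof}

\section{Conclusion}

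Theorem~\ref{main} describes how the cohomology of the configuration space of points disappears as the balls grow, but only up to a constant factor in the radius. It says nothing about classes of $\Conf_{n,r}(K)$ that do not come from $\Conf_n$, or about the segment questions of~\cite{Alpert17}. Two further problems are suggested by the proof.

\begin{question}
If $G$ is a forest with components $\pi$, and $r$ is a small multiple of $R_K(\pi)$, does the angle map $\alpha_G$ have a continuous section over $(S^{d-1})^{E(G)}$ with values in $\Conf_{n,r}(K)$? In the language of~\cite{Alpert17}, can $G$ spin independently? Our construction gives only a map of degree $\pm1$.
\end{question}

\begin{question}
Suppose that a partition has many blocks at each of many widely separated scales. Is the vanishing radius asymptotically equal to the least of the vanishing radii of the individual scales? That is, do different scales interfere with each other at all in the limit?
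\end{question}

\end{document}
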